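\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\tv}{{\tilde v}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}

\begin{document}

\title[Strichartz estimates on Schwarzschild backgrounds]
{A short proof of the Strichartz estimates on Schwarzschild backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the global-in-time Strichartz estimates of
Marzuola, Metcalfe, Tataru and Tohaneanu for the wave equation in the
Schwarzschild space-time. Solutions are decomposed according to their
impact parameter, and a single interpolation then handles both the
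photon sphere and infinity. The only dispersive input is the
local-in-time Strichartz estimate for smooth metrics.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the global dispersion of waves on a
Schwarzschild black hole. We show that the known Strichartz estimates
in this setting follow from the local-in-time theory and a few
elementary facts about one ordinary differential equation.

The model is the Minkowski space $\R^{1+3}$, where
\[
\|\nabla u\|_{L^{p_1}\dot H^{-\rho_1,q_1}}\lesssim
\|\nabla u(0)\|_{L^2}+\|\Box u\|_{L^{p_2'}\dot H^{\rho_2,q_2'}} .
\]
Here $\nabla$ is the space-time gradient,
$\|F\|_{\dot H^{\rho,q}}=\||\nabla_x|^\rho F\|_{L^q}$, and each
$(\rho_i,p_i,q_i)$ is a Strichartz pair, that is,
\begin{equation}\label{pairs}
\frac1p+\frac3q=\frac32-\rho,\qquad \frac1p+\frac1q\le\frac12,\qquad
2<p\le\infty .
\end{equation}
A pair is nonsharp if $1/p+1/q<1/2$. As usual we leave out $p=q=\infty$,
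where the estimate is false because $\dot H^{3/2}\not\subset L^\infty$.

For the Schwarzschild space-time we adopt the setup of \cite{MMTT}, and
rescale so that the mass is $1$. Let $D=1-2/r$, and let $s=r^*$ be the
Regge--Wheeler coordinate, $ds=D^{-1}dr$. The metric is
\[
g=-D\,dt^2+D^{-1}dr^2+r^2d\omega^2=-D\,dv^2+2\,dv\,dr+r^2d\omega^2,
\qquad v=t+s,
\]
and the second expression is regular for all $r>0$. Time is measured by
$\tv=v-\mu(r)$, where $\mu$ is smooth and
\begin{equation}\label{mu}
\mu\ge s\ \text{ for } r>2,\qquad \mu=s\ \text{ for } r\ge 5/2,\qquad
\mu'>0,\qquad 2-D\mu'>0 .
\end{equation}
Fix $0<r_0<2$ and set $\M_R=\{\tv\ge0,\ r\ge r_0\}$. Its boundary
consists of the space-like surfaces $\Sigma_R^-=\{\tv=0\}$ and
$\Sigma_R^+=\{r=r_0\}$. We use the coordinates $(\tv,x)$ with
$x=r\omega\in\R^3$. The energies are
\[
E[\phi](\tv)=\int_{r\ge r_0}|\nabla\phi(\tv)|^2dx,\qquad
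E[\phi](\Sigma_R^+)=\int_{\Sigma_R^+}|\nabla\phi|^2r_0^2\,d\tv\,d\omega,
\]
and $E[\phi](\Sigma_R^-)=E[\phi](0)$. Sobolev spaces on $\{r\ge r_0\}$
are spaces of restrictions from $\R^3$. We prove the main theorem of
\cite{MMTT}:

\begin{theorem}\label{main}
Let $(\rho_1,p_1,q_1)$ and $(\rho_2,p_2,q_2)$ be nonsharp Strichartz
pairs. Then the solutions of $\Box_g\phi=f$ in $\M_R$ satisfy
\begin{equation}\label{mainest}
E[\phi](\Sigma_R^+)+\sup_{\tv\ge0}E[\phi](\tv)
+\|\nabla\phi\|^2_{L^{p_1}\dot H^{-\rho_1,q_1}}
\lesssim E[\phi](\Sigma_R^-)+\|f\|^2_{L^{p_2'}\dot H^{\rho_2,q_2'}} .
\end{equation}
\end{theorem}

The proof in \cite{MMTT} starts from a global Morawetz multiplier. Near
the photon sphere $r=3$ the resulting estimate is improved to one with a
logarithmic loss, by means of WKB bounds and pseudodifferential weights.
The loss is removed with kernel estimates for these weights, and the
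region near infinity is treated with the outgoing parametrix of
Metcalfe and Tataru \cite{MT}. Tohaneanu \cite{Toh} extended this scheme
to slowly rotating Kerr metrics. Its first step has since been shortened,
see \cite{HMV}, but we know of no proof which avoids the later ones.

None of these ingredients is used below. The idea is as follows. A wave
with time frequency $\tau$ and angular frequency $\la$ travels along
rays with impact parameter $b=\la/\tau$. It spends a time $O(R)$ in the
shell $r\approx R$, except that it lingers near $r=3$ when $b$ is close
to the critical value $\sqrt{27}$. So one can add up local-in-time
estimates, and only two sums threaten to diverge: the one over the dyadic
distance from $b$ to $\sqrt{27}$, and the one over $R$. Now, among the
rays through a point of the shell, few have $b$ nearly critical or $b/R$
far from $1$. Waves made of such rays cannot concentrate at a point, and
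we gain a power in $L^\infty$. A nonsharp norm lies between a sharp one
and $L^\infty$, so it inherits a gain, and both sums converge. Because
the decomposition in $b$ commutes with the equation, there are no errors
to estimate. The argument does rely on the exact symmetries of $g$, and
it does not reprove the local energy theorems of \cite{MMTT}, which we
do not need.

Several ideas are borrowed. That the room in the nonsharp exponents can
pay for the trapping is the insight of \cite{MMTT}; a related
decomposition, by the angle to a boundary, appears in \cite{BSS}. The
passage from local to global estimates through local energy decay and
the Christ--Kiselev lemma goes back to Smith and Sogge \cite{SS} and
Burq \cite{Burq}. Local energy bounds with an arbitrarily small power
loss were obtained by Blue and Soffer \cite{BS}, using multipliers scaled
to the angular frequency, and the function $w$ in Section~\ref{sps} is
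a mode by mode version of the multiplier in \cite{HMV}. For a much finer
study of the radial equation see \cite{DSS}. At the event horizon we use
the red shift effect, following Dafermos and Rodnianski \cite{DR}.

Apart from textbook material, we quote three results.

\smallskip
{\bf (A) Local Strichartz estimates} \cite{Kap,MSS,T2,T3}. Let $\tilde g$
be a smooth Lorentzian metric on $[t_0,t_1]\times\R^3$ with uniformly
space-like time slices. Let $\psi$ be supported in a fixed spatial ball.
For any two Strichartz pairs with $q_i<\infty$, sharp or not,
\[
\|\nabla\psi\|_{L^{p_1}\dot H^{-\rho_1,q_1}\cap L^\infty L^2}\lesssim
\|\nabla\psi(t_0)\|_{L^2}
+\|\Box_{\tilde g}\psi\|_{L^{p_2'}\dot H^{\rho_2,q_2'}+L^1L^2}.
\]
The constant is uniform when $t_1-t_0$ is bounded and $\tilde g$,
$\tilde g^{-1}$ are bounded in $C^\infty$.

\smallskip
{\bf (B) The Christ--Kiselev lemma} \cite{CK}. If
$f\mapsto\int K(t,t')f(t')\,dt'$ is bounded from $L^\alpha(X)$ to
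$L^\beta(Y)$, where $X,Y$ are Banach spaces and
$1\le\alpha<\beta\le\infty$, then so is
$f\mapsto\int_{t'<t}K(t,t')f(t')\,dt'$.

\smallskip
{\bf (C) Eigenfunction expansions on the line} \cite[Chapter 5]{Y}. Let
$V\ge0$ be smooth and integrable, and let $H=-\partial_s^2+V$. For
$\tau>0$ the scattering solutions $e_\pm(s,\tau)$ of $He=\tau^2e$ are
asymptotic in $C^1$, at either end of the line, to expressions
$\alpha e^{i\tau s}+\beta e^{-i\tau s}$ with $|\alpha|^2+|\beta|^2\le2$.
The map
\[
(a_+,a_-)\mapsto(2\pi)^{-1/2}\sum_\pm\int_0^\infty
a_\pm(\tau)e_\pm(s,\tau)\,d\tau
\]
is unitary from $L^2(\R^+)^2$ onto $L^2(\R)$, and takes multiplication
by $\tau^2$ to $H$.

\smallskip
We also use without comment that a smooth function which is constant
outside a compact set is a bounded multiplier on $\dot H^{\rho,q'}$ and
$\dot H^{-\rho,q}$ when $1<q<\infty$ and $0\le\rho<3/q'$. This range
contains all pairs \eqref{pairs} with $q<\infty$.

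\section{Local energy estimates for a single mode}

In $r>2$, the $\ell$-th spherical mode of $r\phi$ solves the wave
equation associated to
\[
H=-\partial_s^2+V,\qquad V=D\bigl(\ell(\ell+1)r^{-2}+2r^{-3}\bigr).
\]
Set $\la=(\ell(\ell+1)+1)^{1/2}$. We have
\begin{equation}\label{Vprime}
\partial_rV=-2r^{-5}\bigl[\ell(\ell+1)r(r-3)+3r-8\bigr].
\end{equation}
The bracket is increasing for $r\ge2$ and vanishes at a point
$r_\ell\in[8/3,3]$. Thus $V$ has a single critical point, a maximum, and
$\max V\approx\la^2$.

With $e_\pm$ as in (C) and $'=\partial_s$, the energy density of the
mode $(\tau,\ell)$ and its distance to the trapped frequencies are
measured by
\[
\varrho=\tau^{-2}\sum_\pm\Bigl(|e_\pm'|^2
+\Bigl(\tau+\frac\la r\Bigr)^2|e_\pm|^2\Bigr),\qquad
d=\frac{|\tau^2-\max V|}{\la^2}+\frac1\la .
\]
We consider the regions
\[
A_1=\{2.1\le r\le32\},\qquad A_R=\{R/4\le r\le4R\},\quad R=16,32,64,\dots
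\]
In this section $r$ stays away from $2$, and constants may depend on a
lower bound for $r-2$.

\begin{proposition}\label{pmode}
There are $C_0,\delta_0>0$ such that the following bounds hold uniformly
in $\tau>0$ and $\ell\ge0$.

a) $\varrho\lesssim1$ unless $C_0^{-1}\le\tau r/\la\le C_0$.

b) $\int_{A_R}\varrho\,ds\lesssim R$ for $R\ge16$. Also
$\int_A\varrho\,ds\lesssim1$ for each fixed compact interval $A$ of radii
which is disjoint from $[8/3,3]$.

c) $\int_{A_1}\varrho\,ds\lesssim_\eta1+d^{-\eta}$ for every $\eta>0$.

d) $\int_{\{\tau\,:\,d\le\delta\}}\varrho\,d\tau\lesssim\delta^{1/3}\la$
at each point of $A_1$, for $0<\delta\le\delta_0$.
\end{proposition}

In the proof $u$ is the real or the imaginary part of $e_\pm$, so that
\[
u''+ku=0,\qquad k=\tau^2-V,\qquad
\limsup_{|s|\to\infty}\,(u'^2+\tau^2u^2)\le4\tau^2 .
\]
Multiplying by $2Xu'+mu$, with $X,m\in C_0^\infty$, and integrating by
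parts, we get
\begin{equation}\label{mult}
\int(X'+m)u'^2+\Bigl(Xk'+(X'-m)k-\frac12m''\Bigr)u^2\,ds=0 .
\end{equation}

\subsection{The analysis away from the photon sphere}

We begin with a monotonicity argument of Sonin type, cf.\
\cite[\S7.31]{Sz}. Since $(u'^2+ku^2)'=-V'u^2$, the function $u'^2+ku^2$
is nondecreasing as one moves away from $r_\ell$ in either direction. So
it is at most $4\tau^2$. At a positive local maximum of $u'^2$ we have
$ku=-u''=0$, and there $u'^2=u'^2+ku^2$. Hence on the whole line
\begin{equation}\label{sonin}
u'^2+ku^2\le4\tau^2,\qquad |u'|\le2\tau .
\end{equation}
By the mean value theorem, every interval of length $h$ contains a point
where $|ku|=|u''|\le4\tau/h$. Therefore
\begin{equation}\label{landau}
|k|\ge\kappa\ \text{ on an interval of length } h\quad\Longrightarrow\quad
|u|\lesssim\tau\Bigl(h+\frac1{h\kappa}\Bigr)\ \text{ on it.}
\end{equation}
In $4\le r\le5$ we have $|k'|\gtrsim1$, so \eqref{landau} applies on a
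subinterval with $h,\kappa\approx1$. Integrating $u'$ from there gives
\begin{equation}\label{low}
|u|\lesssim\tau r .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pmode}(a)]
If $\tau r\ge C_0\la$ then $k\ge\tau^2/2$, and \eqref{sonin} gives
$|u|\lesssim1$. If $\tau r\le\la/C_0$ then $|u|\lesssim\tau r/\la$. For
$\ell=0$ this is \eqref{low}. For $\ell\ge1$ we have
$V\approx\la^2r^{-2}$, and we use \eqref{landau} with $h=r/\la$ and
$\kappa\approx\la^2r^{-2}$. Along with $|u'|\le2\tau$, these bounds give
$\varrho\lesssim1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmode}(b)]
For a fixed interval $A$ put $R=1$. By (a) we may assume that
$\tau R\approx\la$, and by \eqref{sonin} it remains to show that
$\int u^2ds\lesssim R$ over the region in question. For $\ell=0$ this
follows from \eqref{low}. For $\ell\ge1$ let $X\ge0$ be a bump function
at scale $R$ which equals $1$ in the region and is supported away from
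$[8/3,3]$. On its support $V'$ has one sign, and
$|V'|\approx\la^2R^{-3}$ by \eqref{Vprime}. Then \eqref{mult} with
$m=X'$, together with \eqref{sonin} and \eqref{low}, yields
\[
\la^2R^{-3}\int Xu^2ds\lesssim\int|X'|u'^2+|X'''|u^2\,ds
\lesssim\tau^2\approx\la^2R^{-2}. \qedhere
\]
\end{proof}

\subsection{The analysis near the photon sphere}\label{sps}

\begin{proof}[Proof of Proposition~\ref{pmode}(c)]
Let $0<\eta\le1/2$, and let $K$ be a large constant depending on $\eta$.
By (a), (b) and \eqref{low} we may assume that $\tau\approx\la\ge K$, and
it suffices to prove that $\int_Ju^2ds\lesssim d^{-\eta}$ for
$J=\{2.5\le r\le4\}$. Write
\[
k=\la^2(w^2+\e),\qquad \la^2w^2=\max V-V,\qquad\la^2\e=\tau^2-\max V,
\]
where $w$ has the sign of $r-r_\ell$. By \eqref{Vprime}, on compact sets
$w$ is bounded in $C^\infty$ and $w'\approx1$, uniformly in $\ell$. Set
\[
\gamma=|\e|+K/\la,\qquad\sigma=(w^2+\gamma)^{1/2}\lesssim1 .
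\]
Let $\beta$ be a cutoff which equals $1$ on $J$ and is supported in
$\{2.4<r<5\}$. We apply \eqref{mult} with
\[
X=\beta^2w\,\sigma^{2\eta-2},\qquad
m=\beta^2w'\sigma^{2\eta-4}\bigl(\gamma+(1-\eta)w^2\bigr).
\]
Outside $J$ we have $\sigma\approx1$, so by (b) that part of the integral
is $O(\la^2)$. In $J$ we have
$X'=w'\sigma^{2\eta-4}(\gamma-(1-2\eta)w^2)$. Since $\e\le\gamma$, it
follows that
\[
\begin{split}
X'+m&=w'\sigma^{2\eta-4}(2\gamma+\eta w^2)\ge\eta\,w'\sigma^{2\eta-2},\\
Xk'+(X'-m)k&=\la^2w'w^2\sigma^{2\eta-4}
\bigl[2\sigma^2-(2-3\eta)(w^2+\e)\bigr]
\ge3\eta\,\la^2w'w^2\sigma^{2\eta-2}.
\end{split}
\]
Moreover $|m''|\lesssim\sigma^{2\eta-4}\le\gamma^{-1}\sigma^{2\eta-2}$.
Hence the function $z=\beta\sigma^{\eta-1}u$ satisfies, in $L^2(ds)$ and
with a constant independent of $K$,
\[
Q:=\|\beta\sigma^{\eta-1}u'\|^2+\|z'\|^2+\la^2\|wz\|^2
\lesssim\la^2+\gamma^{-1}\|z\|^2 .
\]
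On the other hand we have the uncertainty principle
\[
\la\|z\|^2\lesssim\la\int w'z^2ds=-2\la\int wzz'\,ds\le Q .
\]
As $\gamma^{-1}\le\la/K$, for large $K$ we conclude that
$Q+\la\|z\|^2\lesssim\la^2$. A second application of \eqref{mult}, with
$X=0$ and $m=\beta^2\sigma^{2\eta-2}$, gives
\[
\la^2|\e|\,\|z\|^2\lesssim Q+\gamma^{-1}\|z\|^2+\la^2\lesssim\la^2 .
\]
Altogether $\|\sigma z\|^2\lesssim1$, so
$\int_J\sigma^{2\eta}u^2ds\lesssim1$. It remains to note that
$\sigma^2\ge d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pmode}(d)]
If $T=\{\tau:d\le\delta\}$ is nonempty then $\la\ge1/\delta$. For small
$\delta_0$ we also have $\tau\approx\la$ in $T$ and
$|T|\lesssim\delta\la$. By \eqref{sonin} the terms $e_\pm'$ contribute
$O(\delta\la)$. By (C) and duality, what is left is to prove
$|z(s_0)|^2\lesssim\delta^{1/3}\la$ for any point $s_0$ and any $z$ with
$\|z\|_{L^2}=1$ whose expansion is supported in $T$.

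Such a $z$ satisfies $\|(H-\max V)z\|_{L^2}\le\delta\la^2$. We freeze
the potential at $s_0$, using $|V'|\lesssim\la^2$. With
$k_0=\max V-V(s_0)\ge0$ this gives
\[
z''+k_0z=G,\qquad\|G\|_{L^2(s_0-h,\,s_0+h)}\lesssim\la^2(\delta+h).
\]
By variation of constants, for $0\le y\le h$,
\[
z(s_0+y)+z(s_0-y)=2z(s_0)\cos(\sqrt{k_0}\,y)
+O\bigl(h^{3/2}\la^2(\delta+h)\bigr).
\]
Since $\int_0^h\cos^2(\sqrt{k_0}\,y)\,dy\gtrsim h$, we obtain
$|z(s_0)|^2\lesssim h^{-1}+h^3\la^4(\delta+h)^2$. Now take
$h=\la^{-1}\delta^{-1/3}$, which is at most $\delta^{2/3}$.
\end{proof}

\section{Strichartz estimates}

Here we prove Theorem~\ref{main} for $q_1,q_2<\infty$. We abbreviate
\[
S_i=L^{p_i}\dot H^{-\rho_i,q_i},\qquad
S_i'=L^{p_i'}\dot H^{\rho_i,q_i'},
\]
and write $\|\phi\|_Z^2$ for the left hand side of \eqref{mainest}. The
proof rests on two propositions, which overlap in the shell
$A_*=\{2.5\le r\le2.6\}$.

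The first is set in the static region $r>2$, with time variable $t$ and
with the conserved energy
\[
E_0[\phi]=\int_{r>2}\bigl(D^{-1}|\partial_t\phi|^2+D|\partial_r\phi|^2
+r^{-2}|\nabla_\omega\phi|^2\bigr)dx .
\]
The energy space is the completion of the test functions in this norm.
Let $\zeta(r)$ be a cutoff which is supported in $r>2.2$ and equals $1$
for $r\ge2.5$.

\begin{proposition}\label{pext}
Let $\Box_g\phi=f_1+f_2$ in $\{t\ge0,\ r>2\}$, with $f_1$ supported in
$r\ge2.5$ and $f_2$ supported in $A_*$. Then
\[
\sup_tE_0[\phi](t)+\|\zeta\nabla\phi\|_{S_1}^2
+\|\phi\|^2_{H^1(\R^+\times A_*)}\lesssim
E_0[\phi](0)+\|f_1\|_{S_2'}^2+\|f_2\|^2_{L^{p_2'}L^2}.
\]
\end{proposition}

The second concerns an auxiliary problem in $\cN=\{r_0\le r\le2.6\}$,
with time variable $\tv$. We impose a Dirichlet condition on the
time-like boundary $r=2.6$. The boundary $r=r_0$ is an exit surface and
needs no condition, so this is a standard well-posed mixed problem. Let
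$\chi(r)$ be a cutoff which is supported in $r<2.6$ and equals $1$ for
$r\le2.55$.

\begin{proposition}\label{phor}
Let $\Box_g\psi=f_1+f_2$ in $\R^+\times\cN$, with $\psi=0$ on $r=2.6$
and $f_1$ supported in $\operatorname{supp}\chi$. Then for
$p_2'\le\nu\le2$ we have
\[
\|\nabla\psi\|_{L^\nu L^2}+\|\chi\psi\|_Z\lesssim
\|\nabla\psi(0)\|_{L^2}+\|f_1\|_{S_2'}+\|f_2\|_{L^\nu L^2}.
\]
\end{proposition}

Let us see why these imply the theorem.

\begin{proof}[Proof of Theorem~\ref{main} for finite $q_1,q_2$]
After subtracting a constant from $\phi$, we may assume by density that
$f$ and the Cauchy data $\phi[0]$ are smooth with bounded support.
Hardy's inequality then allows us to multiply the data by cutoffs.
Normalize the right hand side of \eqref{mainest} to be $1$.

Let $\psi$ solve the Dirichlet problem in $\cN$ with data $\chi\phi[0]$
and source $\chi f$. By Proposition~\ref{phor} and Poincar\'e's
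inequality,
\[
\|\chi\psi\|_Z+\|[\Box_g,\chi]\psi\|_{L^{p_2'}L^2\cap L^2L^2}\lesssim1 .
\]
The remainder $\phi_1=\phi-\chi\psi$ satisfies
\[
\Box_g\phi_1=(1-\chi^2)f-[\Box_g,\chi]\psi,\qquad
\phi_1[0]=(1-\chi^2)\phi[0].
\]
Its source and data are supported in $r\ge2.55$. Recall from \eqref{mu}
that $\tv\le t$, with equality for $r\ge2.5$. Hence, extended by zero to
$\{\tv<0\le t\}$, the function $\phi_1$ solves the same problem in
$\{t\ge0,\ r>2\}$. Proposition~\ref{pext} gives the required bounds for
$\phi_1$ in $r\ge2.5$, and also
$\|[\Box_g,\chi]\phi_1\|_{L^2L^2}\lesssim1$.

Finally, $\chi\phi_1$ solves the Dirichlet problem in $\cN$ with
\[
f_1=\chi(1-\chi^2)f,\qquad
f_2=[\Box_g,\chi]\phi_1-\chi[\Box_g,\chi]\psi .
\]
Proposition~\ref{phor} with $\nu=2$ shows that
$\|\chi^2\phi_1\|_Z\lesssim1$. This bounds $\phi_1$ in $r\le2.55$, and a
partition of unity joins the two regions.
\end{proof}

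\subsection{The analysis in the exterior}

We now prove Proposition~\ref{pext}. In $r>2$ we have
$D\Box_g=-(\partial_t^2+L)$, where
\[
L=-Dr^{-2}\bigl(\partial_r\,r^2D\,\partial_r+\Delta_\omega\bigr)
\]
acts on each spherical mode as $r^{-1}Hr$. By (C), a finite energy
solution of the homogeneous equation is the sum of a function
\begin{equation}\label{rep}
\phi=\frac1r\sum_{\ell,m,\pm}Y_{\ell m}(\omega)\int_0^\infty
e^{it\tau}a_{\ell m\pm}(\tau)\,e_\pm(s,\tau)\,\frac{d\tau}\tau,
\qquad E_0[\phi]\approx\|a\|^2,
\end{equation}
and the time reversal of another one. Here $Y_{\ell m}$ are orthonormal
spherical harmonics and $\|a\|^2=\sum\int|a_{\ell m\pm}|^2d\tau$.

Let $a$ be supported in a set $\Omega$ of pairs $(\tau,\ell)$, and let
$A$ be a shell in $r\ge2.1$. Plancherel's theorem in $t$ gives
\begin{equation}\label{le}
\int_\R\int_A|\nabla\phi|^2+r^{-2}|\phi|^2\,dx\,dt\lesssim
\|a\|^2\sup_\Omega\int_A\varrho\,ds .
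\end{equation}
Since $\sum_m|Y_{\ell m}|^2\approx\la$ and
$\sum_m|\nabla_\omega Y_{\ell m}|^2\lesssim\la^3$, the Cauchy--Schwarz
inequality gives, pointwise in $r\ge2.1$,
\begin{equation}\label{pt}
|\nabla\phi|^2\lesssim\|a\|^2\,r^{-2}\sum_\ell\la
\int_{\{\tau\,:\,(\tau,\ell)\in\Omega\}}\varrho\,d\tau .
\end{equation}

Write $\zeta=\chi_1+\sum_{R\ge16}\chi_R$, where $\chi_R=\chi_0(r/R)$ is a
dyadic partition of unity with $\chi_0$ supported in $[1/2,2]$, and
$\chi_1$ is supported in $[2.2,16]$. For each of these $R$ we partition
the frequencies into the sets
\[
\begin{aligned}
\Omega_{R,j}&=\{2^j\le\tau R/\la<2^{j+1}\},&&R\ge16,\ j\in\Z,\\
\Omega_{1,j}&=\{2^{-j-1}<\min(d,1)\le2^{-j}\},&&j\ge0 .
\end{aligned}
\]
The heart of the matter is the following bound.

\begin{lemma}\label{lgain}
Let $S=L^p\dot H^{-\rho,q}$, where $(\rho,p,q)$ is nonsharp and
$q<\infty$. There is $c>0$ such that, for $\phi$ as in \eqref{rep} with
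$a$ supported in $\Omega_{R,j}$,
\[
\|\chi_R\nabla\phi\|_S\lesssim2^{-c|j|}\|a\| .
\]
\end{lemma}

\begin{proof}
Define $\theta\in(0,1)$ and a sharp pair $(\rho_0,p_0,q_0)$ by
\[
1-\theta=\frac2p+\frac2q,\qquad p_0=(1-\theta)p,\qquad q_0=(1-\theta)q .
\]
Then $2\le q_0<\infty$, $p_0>2$ and
$\rho=(1-\theta)\rho_0+\frac32\theta$. With $P_N$, $N\in2^\Z$, the
Littlewood--Paley projections in $\R^3$, set
$\|F\|_B=\sup_NN^{-3/2}\|P_NF\|_{L^\infty}$.

\smallskip
{\bf I. The sharp estimate, with a small loss.} Multiply $\phi$ by a
cutoff adapted to $\{|t-nR|\le2R\}\times A_R$, rescale by $R$, and apply
(A). The rescaled metrics have mass $1/R$ on a fixed shell, so the
constants are uniform. This yields
\[
\|\chi_R\nabla\phi\|^2_{L^{p_0}([nR,(n+1)R];\dot H^{-\rho_0,q_0})}
\lesssim\frac1R\int_{|t-nR|\le2R}\int_{A_R}
|\nabla\phi|^2+r^{-2}|\phi|^2\,dx\,dt .
\]
We sum over $n\in\Z$, using $p_0\ge2$. By \eqref{le} and
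Proposition~\ref{pmode}(b),(c) we get, for every $\eta>0$,
\begin{equation}\label{sharp}
\|\chi_R\nabla\phi\|_{L^{p_0}\dot H^{-\rho_0,q_0}}
\lesssim_\eta2^{\eta|j|}\|a\| .
\end{equation}

\smallskip
{\bf II. The pointwise estimate, with a gain.} We claim that for all $t$
\begin{equation}\label{besov}
\|\chi_R\nabla\phi(t)\|_B\lesssim2^{-2|j|/21}\|a\| .
\end{equation}
For bounded $j$ this follows from Bernstein's inequality and the
conservation of $E_0$. Let $|j|$ be large. The value of
$P_N(\chi_R\nabla\phi)$ at a point has the form
$\int\varphi\,\nabla\phi\,dx$ with $\varphi$ supported in $A_R$. If
$N\ge1/R$ then
\[
\|\varphi\|_{L^1}\lesssim1,\qquad
\|\partial^\alpha\varphi\|_{L^2}\lesssim N^{3/2+|\alpha|}.
\]
If $N<1/R$ then $(NR)^{-3}\varphi$ obeys these bounds with $1/R$ in place
of $N$. So it is enough to treat $N\ge1/R$. Put $K=2^{|j|/21}\ge2$, and
split $\phi=\phi_{lo}+\phi_{hi}$, where $\phi_{lo}$ contains the
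frequencies with $\tau+\la/R\le KN$.

For $\phi_{lo}$ the sum in \eqref{pt} is $O(2^{-|j|/3}R^2(KN)^3)$ in
$A_R$. Indeed, for $R=1$ this follows by summing
Proposition~\ref{pmode}(d) over $\la\le KN$. For $R\ge16$ we have
$\varrho\lesssim1$ by Proposition~\ref{pmode}(a), and the frequencies
are confined to
\[
\la\le2^{-j}RKN,\ \ \tau\le KN\quad(j>0),\qquad
\la\le RKN,\ \ \tau\le2^{j+1}KN\quad(j<0).
\]
Hence
\[
\Bigl|\int\varphi\,\nabla\phi_{lo}\,dx\Bigr|\lesssim
2^{-|j|/6}(KN)^{3/2}\|a\|=K^{-2}N^{3/2}\|a\| .
\]

For $\phi_{hi}$ we use the operator $G=L-R^{-2}\Delta_\omega$. It
multiplies $a$ by $\tau^2+\ell(\ell+1)R^{-2}$, which is $\gtrsim(KN)^2$
at these frequencies. Thus $\phi_{hi}=G\tilde\phi$ for a solution
$\tilde\phi$ with $E_0[\tilde\phi]^{1/2}\lesssim(KN)^{-2}\|a\|$. Since
$G$ has no zero order term, in $A_R$ we can write
\[
\nabla\phi_{hi}=\sum_{|\alpha|\le2}c_\alpha(x)\,\partial_x^\alpha
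\nabla\tilde\phi,\qquad
|\partial^\beta c_\alpha|\lesssim R^{|\alpha|-2-|\beta|},
\]
with matrix coefficients $c_\alpha$. Integration by parts gives
\[
\Bigl|\int\varphi\,\nabla\phi_{hi}\,dx\Bigr|\lesssim
N^{7/2}\|\nabla\tilde\phi(t)\|_{L^2(A_R)}\lesssim K^{-2}N^{3/2}\|a\| .
\]
This proves \eqref{besov}.

\smallskip
{\bf III. Interpolation.} We use a refined Sobolev inequality as in
\cite{GMO}, which follows from Hedberg's argument \cite{Hed}. If $F^*$ is
the Hardy--Littlewood maximal function of $|\nabla_x|^{-\rho_0}F$, then
\[
\bigl||\nabla_x|^{-\rho}F\bigr|\lesssim
\sum_N\min\bigl(N^{\rho_0-\rho}F^*,\,N^{3/2-\rho}\|F\|_B\bigr)
\lesssim(F^*)^{1-\theta}\|F\|_B^\theta .
\]
Therefore
$\|F\|_S\lesssim\|F\|_{L^{p_0}\dot H^{-\rho_0,q_0}}^{1-\theta}
\|F\|_{L^\infty B}^\theta$. The lemma follows from \eqref{sharp} and
\eqref{besov} with $\eta=\theta/21$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pext}]
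{\bf I. The homogeneous equation.} Let $\phi$ be as in \eqref{rep}. The
bound in $H^1(\R\times A_*)$ follows from \eqref{le} and
Proposition~\ref{pmode}(b), because $2.6<8/3$. By Lemma~\ref{lgain},
\[
\|\chi_R\nabla\phi\|_S\lesssim
\sum_j2^{-c|j|}\|\mathbf 1_{\Omega_{R,j}}a\| .
\]
For fixed $j$ the sets $\Omega_{R,j}$ with $R\ge16$ are disjoint. So
Minkowski's inequality gives
\begin{equation}\label{l2}
\sum_R\|\chi_R\nabla\phi\|_S^2\lesssim\|a\|^2 .
\end{equation}

To add up the shells, fix $t$ and let
$F_R=|\nabla_x|^{-\rho}(\chi_R\nabla\phi)$, $R\ge16$. For $y\notin A_R$
the value $F_R(y)$ is obtained by testing $\chi_R\nabla\phi$ against a
multiple of $|x-y|^{\rho-3}$, smoothly cut off to $R/3\le|x|\le3R$. This
test function has $\dot H^{\rho,q'}$ norm
$O(R^{3/q'-\rho}(R+|y|)^{\rho-3})$, so
\[
|F_R(y)|\lesssim R^{-3/q}(1+|y|/R)^{\rho-3}\|F_R\|_{L^q}.
\]
Consequently, for all dyadic $R'>0$,
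\[
\|F_R\|_{L^q(R'\le|y|\le2R')}\lesssim
\min\bigl((R'/R)^{3/q},(R/R')^{3/q'-\rho}\bigr)\|F_R\|_{L^q}.
\]
Both exponents are positive, so Young's inequality gives
$\|\sum F_R\|_{L^q}^q\lesssim\sum\|F_R\|_{L^q}^q$. Since $p,q\ge2$, we
conclude from \eqref{l2} that $\|\zeta\nabla\phi\|_S\lesssim\|a\|$. This
holds for both $S=S_1$ and $S=S_2$.

\smallskip
{\bf II. The inhomogeneous equation.} Let $U(t)$ be the unitary wave
group on the energy space, and let $f=f_1+f_2$. Then
\[
\phi[t]=U(t)\phi[0]-\int_0^tU(t-t')(0,Df(t'))\,dt' .
\]
The inner product of $\int_0^\infty U(-t')(0,Df(t'))\,dt'$ with the data
of a homogeneous solution $\psi$ equals
$\iint f\,\overline{\partial_t\psi}\,dx\,dt$. By part I this is at most
\[
\|f_1\|_{S_2'}\|\zeta\partial_t\psi\|_{S_2}
+\|f_2\|_{L^{p_2'}L^2}\|\partial_t\psi\|_{L^{p_2}L^2(A_*)}
\lesssim\bigl(\|f_1\|_{S_2'}+\|f_2\|_{L^{p_2'}L^2}\bigr)E_0[\psi]^{1/2},
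\]
where the $L^{p_2}L^2$ bound interpolates between $L^2L^2$ and
$L^\infty L^2$. Using part I once more, we obtain the desired estimates
with $\int_0^\infty$ in place of $\int_0^t$. The time exponents
$\infty$, $p_1$, $2$ on the left all exceed $p_2'$, so (B) completes the
proof.
\end{proof}

\subsection{The analysis near the event horizon}

\begin{proof}[Proof of Proposition~\ref{phor}]
{\bf I. Exponential decay.} Suppose first that $f_1=f_2=0$. In the
coordinates $(v,r)$, a real spherical mode $u$ of $r\psi$ solves
\[
2u_{vr}+(Du_r)_r-Wu=0,\qquad W=\ell(\ell+1)r^{-2}+2r^{-3}.
\]
Multiplying by $2r^3u_r-2c\,ru_v$, where $c>0$ is small, we get
\[
\partial_vJ^v+\partial_rJ^r+r(8-3r)u_r^2+\ell(\ell+1)u^2
+2c(u_v^2+Du_ru_v)=0,
\]
\[
J^v=2r^3u_r^2+cr(Du_r^2+Wu^2),\qquad
J^r=r^3(Du_r^2-Wu^2)-2cr(u_v^2+Du_ru_v).
\]
In the coordinates $(\tv,r)$ the divergence becomes
$\partial_\tv(J^v-\mu'J^r)+\partial_rJ^r$. By \eqref{mu}, for small $c$,
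\[
\begin{split}
J^v-\mu'J^r&=\bigl((2-D\mu')r^3+crD\bigr)u_r^2+(cr+\mu'r^3)Wu^2
+2c\mu'r(u_v^2+Du_ru_v)\\
&\approx u_r^2+u_v^2+\la^2u^2 .
\end{split}
\]
At $r=2.6$ we have $u=u_v=0$, so $J^r\ge0$. At $r=r_0$ we have $D<0$, so
$J^r\le0$ for small $c$. Thus both boundary terms have the good sign.
Since $8-3r>0$ in $\cN$, the remaining terms are
$\gtrsim u_r^2+u_v^2+\ell(\ell+1)u^2$. When $\ell=0$, Poincar\'e's
inequality supplies the missing $\int u^2dr$. Therefore
$\mathcal E=\int_{r_0}^{2.6}(J^v-\mu'J^r)\,dr$ satisfies
$\mathcal E'\le-2c_1\mathcal E$, with $c_1>0$ independent of $\ell$.
Summing over the modes,
\begin{equation}\label{exp}
\|\nabla\psi(\tv)\|_{L^2}\lesssim e^{-c_1\tv}\|\nabla\psi(0)\|_{L^2}.
\end{equation}

\smallskip
{\bf II. The local estimate.} Let $I=[\tv_0,\tv_1]$ have length at most
$1$, and let $\Psi$ be a function on $I\times\{r\ge r_0\}$ supported in
$r\le3$. Then
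\begin{equation}\label{loc}
\|\Psi\|_{Z(I)}\lesssim\|\nabla\Psi(\tv_0)\|_{L^2}
+\|\Box_g\Psi\|_{S_2'(I)+L^1(I)L^2}.
\end{equation}
To see this, extend the metric, the data and the source to $r<r_0$, and
solve in $I\times\R^3$. No signal enters through $r=r_0$, so the solution
extends $\Psi$. Now (A) bounds everything except the flux through
$r=r_0$. For homogeneous solutions the flux is bounded by the energy
inequality. By (A), the Duhamel integral taken over all of $I$ is a
homogeneous solution with controlled energy. As the flux is an $L^2$ norm
in time and $p_2'<2$, (B) gives the bound for the retarded integral.

\smallskip
{\bf III. Summation.} Choose $h\le1$ so small that no signal travels from
$\operatorname{supp}\chi$ to $r=2.6$ in time $h$. Set $I_n=[nh,(n+1)h]$
and
\[
b_n=\|f_1\|_{S_2'(I_n)}+\|f_2\|_{L^1(I_n)L^2},\qquad
m_n=\sup_{I_n}\|\nabla\psi\|_{L^2}.
\]
The forward solution with source $\mathbf 1_{I_n}(f_1+f_2)$ has gradient
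$O(b_n)$ in $L^2$ during $I_n$. For $f_2$ this is Duhamel's formula. For
$f_1$ it is \eqref{loc}, since the wave has not yet met the boundary.
After $I_n$ it decays by \eqref{exp}. Hence
\[
m_n\lesssim e^{-c_1hn}\|\nabla\psi(0)\|_{L^2}
+\sum_{n'\le n}e^{-c_1h(n-n')}b_{n'} .
\]
Since $\nu\ge p_2'$, it follows that
\[
\|m_n\|_{\ell^\nu}+\|b_n\|_{\ell^\nu}\lesssim
\|\nabla\psi(0)\|_{L^2}+\|f_1\|_{S_2'}+\|f_2\|_{L^\nu L^2}.
\]
This bounds $\nabla\psi$ in $L^\nu L^2$. By \eqref{loc} we also have
$\|\chi\psi\|_{Z(I_n)}\lesssim m_n+b_n$. These bounds can be summed
because $\nu\le2$, while all time exponents in $Z$ are at least $2$.
\end{proof}

\section{The exponent $q=\infty$}

It remains to allow nonsharp pairs $(\rho,p,\infty)$ with $2<p<\infty$.
Choose $\gamma>0$ small and $q_*<\infty$ large, so that
$1/p_\pm=1/p\pm\gamma$ defines two nonsharp pairs $(\rho_\pm,p_\pm,q_*)$.
Then $\rho_\pm+3/q_*=\rho\mp\gamma$, and Bernstein's inequality gives
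\begin{equation}\label{bern}
\|P_Nf\|_{\dot H^{\rho_\pm,q_*'}}\lesssim
N^{\mp\gamma}\|f\|_{\dot H^{\rho,1}},\qquad
\|P_NF\|_{\dot H^{-\rho,\infty}}\lesssim
N^{\mp\gamma}\|F\|_{\dot H^{-\rho_\pm,q_*}} .
\end{equation}

Suppose first that this is the pair for the source. Extend $f$ to
$\R^3$, and normalize so that $n(\tv)=\|f(\tv)\|_{\dot H^{\rho,1}}$ has
norm $1$ in $L^{p'}$. Split $f=f_++f_-$, where $f_+(\tv)$ contains the
frequencies $N>n(\tv)^{p'}$. By \eqref{bern},
\[
\|f_\pm(\tv)\|_{\dot H^{\rho_\pm,q_*'}}\lesssim
n(\tv)^{1\mp\gamma p'}=n(\tv)^{p'/p_\pm'} .
\]
So $f_\pm$ is bounded in $L^{p_\pm'}\dot H^{\rho_\pm,q_*'}$, and by
linearity we are reduced to $q_2<\infty$.

Suppose next that it is the pair for the solution. Extend the data and
the source to $r\ge r_0/2$, which does not change $\phi$ in $\M_R$. Let
$F$ be $\nabla\phi$ multiplied by a cutoff which equals $1$ for
$r\ge r_0$ and is supported in $r>r_0/2$. The case already proved, with
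$r_0/2$ in place of $r_0$, bounds $F$ in both spaces
$L^{p_\pm}\dot H^{-\rho_\pm,q_*}$. Summing the smaller of the two bounds
in \eqref{bern} over $N$ gives
\[
\|F\|_{\dot H^{-\rho,\infty}}\lesssim
\|F\|_{\dot H^{-\rho_+,q_*}}^{1/2}\|F\|_{\dot H^{-\rho_-,q_*}}^{1/2}.
\]
H\"older's inequality in time finishes the proof of
Theorem~\ref{main}. \qed

\end{document}
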